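\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\MSbar}{\overline{\rm MS}}
\begin{document}

\begin{center}
{\Large\bf Photoproduction of large-mass lepton pairs at small $x$:\\[2mm]
the direct-photon term to all orders}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The direct-photon contribution to Drell-Yan photoproduction is calculated in
the high-energy limit. The result includes the leading small-$x$ logarithms
and eikonal multiple scattering in the proton to all orders, and is matched
to the $\MSbar$ quark distributions of the photon. When the pair carries a
fraction $x\to1$ of the photon momentum, only the dipole cross section of
deep inelastic scattering is needed. The cross section is then expressed in
closed form through $F_2^p$ at the scale $(1-x)M^2$ and $F_2^\gamma$. The
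direct coefficient, equal to $3/2$ at next-to-leading order, is shown to be
larger for every anomalous dimension between 0 and 1. It is $4.11$ at the
saddle point of the perturbative pomeron. The calculable part of the rate
therefore grows, and the uncertainty due to the photon structure falls.
\end{abstract}

\section{Introduction}

Lepton pairs produced in $\gamma p$ collisions have long been proposed as a
way of measuring the quark content of the photon \cite{JAFFE,EARLY}. Bawa,
Charchu\l a and Stirling \cite{BCS} observed that they also probe the
proton. A pair of mass $M$ which takes a fraction $x$ of the photon's
light-cone momentum selects partons in the proton with $x_p\simeq M^2/(xs)$.
For backward pairs at HERA this is below $10^{-3}$. In their next-to-leading
order (NLO) calculation, at $M=4$~GeV, a sea rising like $x_p^{-1/2}$ gives
more than twice the backward rate of a flat sea. The photon distributions
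leave a normalisation uncertainty of about 10\%.

The rise in question is attributed to the terms $[\alpha_s\ln(1/x_p)]^n$
\cite{BFKL}. The same terms occur in the hard cross section, together with
multiple scattering, and a fixed-order calculation does not sum them. For a
\emph{resolved} photon the remedy can be taken from hadron collisions. The
dipole formula for $qp\to\gamma^*X$ is known \cite{DIPOLEDY}, as are its
Mellin transform \cite{MSS} and the high-energy resummation of the
coefficient functions \cite{MB}. In the backward region, however, the
\emph{direct} photon is equally important. The later study of photoproduction
in Ref.~\cite{MM} retains the NLO formula for the inclusive rate, and uses
dipoles only for the exclusive one. The next fixed order follows from
hadronic results by a change of colour factors \cite{DDF}. We know of no
all-order result for the direct term.

The closest work concerns differential three-particle production. Roy and
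Venugopalan \cite{RV} calculated $\gamma^*\to q\bar q\gamma$ in a strong
colour field, with a spacelike initial photon and a real final one. The
processes $g\to q\bar q\gamma$ \cite{ABMT} and $q\to qg\gamma^*$ \cite{TAELS}
have been treated in the same framework, and the amplitudes for
$g^*g^*\to q\bar q\gamma^*$ are known \cite{GSTAR}. We use the same
light-front methods. What is new here is the inclusive cross section for a
real initial photon, its matching to the resolved term, and its evaluation in
the backward limit.

Our main result can be stated at once. Put $\delta=1-x$ and $Q^2=\delta M^2$,
and suppose that at the relevant $x_p$ the proton structure function behaves
as $F_2^p\propto(Q^2)^{1-\nu}$, with $0<\nu<1$. Then for small $\delta$
\begin{equation}
\frac{d\sigma}{dx\,dM^2}=\frac{2\pi\alpha^2}{9M^4}\,
\frac{F_2^p(x_p,Q^2)}{\sum_q e_q^2}\;C(\nu)
\left[\langle F_2^\gamma\rangle_\nu+\frac{3\alpha}{\pi}\sum_q e_q^4\;d(\nu)\right],
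\label{main}
\end{equation}
where
\begin{equation}
\langle F_2^\gamma\rangle_\nu=(1-\nu)\int_0^1du\,u^{-\nu}\,
F_2^\gamma\big(1-\delta(1-u),M^2\big).
\label{avg}
\end{equation}
The functions $C$ and $d$ are given in closed form in Eqs.~(\ref{Cnu}) and
(\ref{dnu})--(\ref{Tclosed}). A general $F_2^p$ is handled by superposing
powers. No parton parametrization or factorization scheme enters. The NLO
calculation contains only the values $C(1)=1$ and $d(1)=3/2$.

We work in the eikonal approximation with massless quarks. The proton's
colour field is kept to all orders, and the splittings in the photon are
treated at lowest order. The corrections omitted are discussed in
Section~3.3.

Section 2 derives the cross section for all $0<x<1$. Section 3 takes the
backward limit, obtains Eq.~(\ref{main}), and compares it with the NLO
result. We conclude in Section 4.

\section{The Drell-Yan cross section at high energy}

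\subsection{The amplitude for $\gamma\to q\bar q\gamma^*$}

The incoming photon has unit plus-momentum and no transverse momentum. We
label the quark, antiquark and $\gamma^*$ by $1,2,3$, with fractions $z_1$,
$z_2$ and $z_3=x$. A transverse vector $a$ is represented by $a=a_x+ia_y$ and
$\bar a=a_x-ia_y$. Let $v_i=k_i/z_i$ and $v_{ij}=v_i-v_j$, so that
$\sum z_iv_i=0$.

The $\gamma^*$ is emitted either by the quark (diagram $A$) or by the
antiquark (diagram $B$). The emitter has fraction $\xi_A=1-z_2$ or
$\xi_B=1-z_1$, and we put $\omega_S=x/\xi_S$ for $S=A,B$. Define
\begin{equation}
\kappa_A=\sqrt{z_1x/\xi_A}\;v_{31},\qquad \ell_A=\sqrt{z_2/\xi_A}\;v_2,
\label{jacobi}
\end{equation}
and $\kappa_B,\ell_B$ by $1\leftrightarrow2$. The two- and three-particle
energy denominators are
\begin{equation}
E_S=|\ell_S|^2,\qquad
E=\sum_i z_i|v_i|^2+m^2=|\kappa_S|^2+|\ell_S|^2+m^2,\qquad m^2=M^2/x .
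\end{equation}

For one quark chirality the light-front Hamiltonian \cite{BKS} is
$\bar\Pi\,(p^+)^{-1}\Pi+A^-$, with $\Pi=p_\perp-A_\perp$ and the charge
absorbed in $A$. A transverse photon with polarisation $\epsilon$ and
velocity $v_\gamma$, which takes the fermion line from $v$ to $v'$, therefore
has the vertex
\begin{equation}
\bar\epsilon\,(v_\gamma-v)+\epsilon\,(\bar v_\gamma-\bar v').
\end{equation}
Two photons also have the instantaneous vertex $\bar\epsilon_2\epsilon_1/p^+$,
where $p^+$ flows between them. For a longitudinal $\gamma^*$, current
conservation allows us to drop the part of the polarisation vector
proportional to its momentum, which leaves the vertex $-2M/x$. The antiquark
is an incoming line of negative plus-momentum, and diagram $B$ has a relative
minus sign.

Take $(\epsilon,\bar\epsilon)=(\sqrt2,0)$ for the incoming photon. The first
vertex, divided by $E_S$ and including this sign, is $\sqrt2/v_2$ for $A$ and
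$\sqrt2\,\xi_B/(z_1v_1)$ for $B$. Denote by $\lambda=1,2$ the outgoing
(conjugated) polarisations $(\sqrt2,0)$ and $(0,\sqrt2)$, and by $\lambda=L$
the longitudinal one. Up to a phase, the $q\bar q\gamma^*$ component of the
photon is $2f^0_\lambda/E$, where
\begin{equation}
f^0_\lambda=f^A_\lambda+f^B_\lambda-w_\lambda,\qquad
w_2=1/\xi_A,\qquad w_1=w_L=0 .
\end{equation}
Here $w_\lambda$ is the instantaneous term. With $c=\sqrt2M/x$ we have
\begin{equation}
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
\lambda & f^A_\lambda & f^B_\lambda & f^0_\lambda\\ \hline
1 & \dfrac{\bar v_{31}}{v_2} & \dfrac{z_2\bar v_{32}}{z_1v_1}
  & -\dfrac{\sum_i z_i|v_i|^2}{z_1v_1v_2}\\
2 & \dfrac{z_1v_{31}}{\xi_Av_2} & \dfrac{\xi_Bv_{32}}{z_1v_1}
  & -\dfrac{x\,v_{32}^2}{z_1v_1v_2}\\
L & \dfrac{c}{v_2} & \dfrac{c\,\xi_B}{z_1v_1}
  & -\dfrac{c\,x\,v_{32}}{z_1v_1v_2}
\end{array}
\label{table}
\end{equation}
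The last column follows from $\sum z_iv_i=0$, and provides a check on the
signs. For $M=0$ and $E=0$, the amplitude $f_1^0$ vanishes and $f_2^0$ is a
single term with a squared numerator, as the on-shell helicity amplitudes
require.

We now pass to transverse positions $r_i$, measured from the incoming photon
so that $\sum z_ir_i=0$. The variables $X_S,Y_S$ conjugate to
$\kappa_S,\ell_S$ are given by Eq.~(\ref{jacobi}) with $v\to r$. Below they
also stand for their lengths, and $R^2=X_S^2+Y_S^2=\sum z_i|r_i|^2$ is the
same for both diagrams. Write $1/E=\int_0^\infty dt\,e^{-tE}$, and note that
the Fourier transform of $\ell^je^{-t\ell^2}/\ell^2$ is
$iY^j(1-e^{-Y^2/4t})/(2\pi Y^2)$. This gives the transforms
\begin{align}
\frac{\ell^j}{\ell^2E}&\to\frac{i}{4\pi^2}\frac{Y^j}{Y^2}\,[K_0(mX)-K_0(mR)],
\qquad \frac1E\to\frac{G(R)}{4\pi^2},\nonumber\\
\frac{\kappa^i\ell^j}{\ell^2E}&\to-\frac{1}{4\pi^2}\frac{X^iY^j}{Y^2}\,[G(X)-G(R)],
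\qquad G(X)\equiv\frac{mK_1(mX)}{X}.
\label{FT}
\end{align}
If $E$ is replaced by $\kappa^2+m^2$ in the two transforms containing
$\ell^j$, the terms depending on $R$ are absent.

The proton multiplies a quark at $r$ by a Wilson line $V(r)$, and an
antiquark by $V^\dagger(r)$. Let $r_A=(z_1r_1+xr_3)/\xi_A$ and
$r_B=(z_2r_2+xr_3)/\xi_B$ be the positions of the emitters, and put
\begin{equation}
U=V(r_1)V^\dagger(r_2),\qquad U_A=V(r_A)V^\dagger(r_2),\qquad
U_B=V(r_1)V^\dagger(r_B).
\end{equation}
Emission before the proton is reached gives $2f^0_\lambda/E$, multiplied by
$U$. Emission afterwards gives $-2f^S_\lambda/(|\kappa_S|^2+m^2)$, multiplied
by $U_S$. The term in which both splittings occur afterwards is independent
of the field. It is fixed by the vanishing of the amplitude for $V=1$. From
Eq.~(\ref{FT}) the sum is, up to a phase, $\cA_\lambda/(2\pi^2)$, with
\begin{equation}
\cA_\lambda=\cA^A_\lambda+\cA^B_\lambda-f^0_\lambda F_\lambda(R)\,(U-1),\qquad
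\cA^S_\lambda=f^S_\lambda F_\lambda(X_S)\,(U-U_S).
\label{amp}
\end{equation}
Here $F_1=F_2=G$ and $F_L(X)=K_0(mX)$, and from now on the $f$'s are those of
Eq.~(\ref{table}) with $v\to r$.

Reversing the incoming helicity turns $\cA$ into $-\cA^\dagger$ with the
labels $1,2$ exchanged. The other chirality is obtained by a mirror
reflection. For an unpolarised proton all four combinations therefore
contribute equally to the integrated cross section.

\subsection{The inclusive cross section}

For a colour matrix $W$ built from Wilson lines, define
$\|W\|^2=\int d^2b\,\langle{\rm tr}\,WW^\dagger\rangle/N_c$. The impact
parameter $b$ translates all the positions together, and the average is over
the proton's field at $x_p=M^2/(xs)$. This is a Hilbert-space norm, and
\begin{equation}
\|V(r)-V(r')\|^2=\sigma(|r-r'|)
\end{equation}
is the dipole cross section \cite{NZ}. The evolution of these averages with
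$x_p$ sums the leading logarithms \cite{BAL}.

The measure for the squared wave function is
$N_c(\alpha e_q^2/4\pi^2)^2\,dx\,dz_1\,z_1z_2\,d^2\kappa\,d^2\ell$, and the
decay to leptons supplies $\alpha/(3\pi M^2)$. Parseval's theorem and the
helicity sum then give, before collinear subtraction,
\begin{equation}
\frac{d\sigma}{dx\,dM^2}=\frac{\alpha^2}{6\pi^3M^2}\sum_q e_q^2\,
\frac{N_c\alpha e_q^2}{\pi^2}\int_0^{1-x}\!dz_1\,z_1z_2
\int d^2X\,d^2Y\sum_\lambda\|\cA_\lambda\|^2 .
\label{bare}
\end{equation}
The measure $d^2X\,d^2Y$ is the same for $S=A$ and $S=B$.

Equation (\ref{bare}) diverges logarithmically when the size
$\rho_S=Y_S/\sqrt{\xi_S(1-\xi_S)}$ of the first $q\bar q$ pair is large. From
Eq.~(\ref{table}),
\begin{align}
z_1z_2\big(|f_1^A|^2,|f_2^A|^2,|f_L^A|^2\big)&=\frac{(1-\xi_A)^2}{xY_A^2}
\big(X_A^2,\,(1-\omega_A)^2X_A^2,\,2(1-\omega_A)m^2\big),\nonumber\\
z_1z_2\big(|f_2^B|^2,|f_1^B|^2,|f_L^B|^2\big)&=\frac{\xi_B^2}{xY_B^2}
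\big(X_B^2,\,(1-\omega_B)^2X_B^2,\,2(1-\omega_B)m^2\big).
\label{weights}
\end{align}
The terms $\|\cA^S_\lambda\|^2$ thus add up to
$\int d\xi\,P(\xi)H(\xi)\int d^2\rho/\rho^2$, where $P(\xi)=\xi^2+(1-\xi)^2$
and, with $\omega=x/\xi$,
\begin{equation}
H(\xi)=\frac{m^2}{x}\int d^2X\,\Big\{[1+(1-\omega)^2]K_1^2(mX)
+2(1-\omega)K_0^2(mX)\Big\}\,\sigma\Big(X\sqrt{\frac{\omega}{\xi-x}}\Big).
\label{H}
\end{equation}
This is the known kernel for an incident quark \cite{DIPOLEDY}.

We separate the part of these terms with $\rho_S>\rho_0\equiv2e^{\psi(1)}/\mu$,
where $\psi$ is the digamma function, and evaluate it in $4-2\varepsilon$
dimensions. There the Fourier transform of $k^i/k^2$ has modulus
$\Gamma(1-\varepsilon)\rho^{2\varepsilon-1}/(2\pi^{1-\varepsilon})$, and
$P$ becomes $1-2\xi(1-\xi)/(1-\varepsilon)$. With the $\MSbar$ coupling, the
integral over $\rho>\rho_0$ gives the quark, and likewise the antiquark, the
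weight
\begin{equation}
\frac{N_c\alpha e_q^2}{2\pi}\left[-\frac{P(\xi)}{\varepsilon}+2\xi(1-\xi)
+O(\varepsilon)\right].
\end{equation}
The constant is the one familiar from transverse momentum resummation
\cite{CSS}. The pole multiplies the $(4-2\varepsilon)$-dimensional $H$, and is
absorbed in the $\MSbar$ distributions $q_\gamma,\bar q_\gamma$. Adding the
resolved term, we obtain
\begin{align}
\frac{d\sigma}{dx\,dM^2}=\frac{\alpha^2}{6\pi^3M^2}\sum_q e_q^2\Bigg\{&
\int_x^1d\xi\left[(q_\gamma+\bar q_\gamma)(\xi,\mu^2)
+\frac{2N_c\alpha e_q^2}{\pi}\,\xi(1-\xi)\right]H(\xi)\nonumber\\
&+\frac{N_c\alpha e_q^2}{\pi^2}\,\cD\Bigg\},
\label{full}
\end{align}
with
\begin{equation}
\cD=\int_0^{1-x}\!dz_1\,z_1z_2\int d^2X\,d^2Y\sum_\lambda
\Big[\|\cA_\lambda\|^2-\sum_{S}\theta(\rho_S-\rho_0)\|\cA^S_\lambda\|^2\Big].
\label{D}
\end{equation}
These equations hold for all $0<x<1$ and at finite $N_c$. The derivative
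$d\cD/d\ln\mu^2=-\pi\int d\xi\,PH$ cancels the pointlike evolution of the
photon distributions.

\subsection{Convergence}

We assume only that $\sigma(r)\le{\rm const}\times r^{2\nu_0}$ for some
$0<\nu_0<1$. This is true of any dipole cross section which vanishes like
$r^2$ at small $r$ and saturates at large $r$, up to logarithms. Rearrange
Eq.~(\ref{amp}) as
\begin{align}
\cA_\lambda&=\cB^A_\lambda+\cB^B_\lambda+w_\lambda G(R)(U-1),\nonumber\\
\cB^S_\lambda&=f^S_\lambda\Big\{[F_\lambda(X_S)-F_\lambda(R)](U-U_S)
-F_\lambda(R)(U_S-1)\Big\}.
\label{B}
\end{align}
Let $z=\min(z_1,z_2)$. By unitarity of $V$, the squared norms of $U-U_S$,
$U_S-1$ and $U-1$ are dipole cross sections. Their arguments are at most
$X_S/\sqrt z$, $Y_S/\sqrt{xz}$ and $R\sqrt{2/z}$ respectively. The triangle
inequality and Eq.~(\ref{weights}) give, for $\lambda=1,2$,
\begin{equation}
\sqrt{z_1z_2}\,\|\cB^S_\lambda\|\le{\rm const}\times z^{-\nu_0/2}\,
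\frac{X_S}{Y_S}\Big\{[G(X_S)-G(R)]X_S^{\nu_0}+G(R)Y_S^{\nu_0}\Big\}.
\label{bound}
\end{equation}
For $\lambda=L$, replace $G$ by $K_0$ and the prefactor $X_S$ by $m$. At
short distances $G(R)\sim R^{-2}$ and $G(X)-G(R)\sim Y^2/(X^2R^2)$, so
the bound is locally square integrable. So is the instantaneous term.

At large $R$, every term containing $F_\lambda(R)$ falls exponentially. So
does the interference of $A$ and $B$. Indeed, the two sets of variables
differ by a rotation through an angle whose squared sine is
$x/(\xi_A\xi_B)\ge x$, so that $X_A^2+X_B^2\ge xR^2/2$. The only terms left
are the $\|\cA^S_\lambda\|^2$, and these are subtracted in Eq.~(\ref{D}). The
position of the step function contributes at most a factor $|\ln z|$. The
$z_1$ integrand is therefore $O(z^{-\nu_0}(1+|\ln z|))$, and $\cD$ is finite.

\section{The backward region}

\subsection{Reduction to the dipole cross section}

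Let $\delta=1-x\to0$ with $Q^2=\delta M^2$, $x_p$ and $\mu$ fixed. Put
$z_2=\delta u$ and $z_1=\delta(1-u)$, and rescale $X$ and $Y$ by
$\sqrt\delta$. The mass in $G$ then tends to $Q$, and the estimates of
Section~2.3 become uniform in $\delta$, with $z$ replaced by $\min(u,1-u)$.

Both $1-\xi_S$ and $1-\omega_S$ are $O(\delta)$. By Eq.~(\ref{weights}),
every amplitude except $\cB^B_2$ then carries an explicit factor $\delta$ or
$\sqrt\delta$, and so does the instantaneous term. Physically, the fermion
which carries almost all the momentum takes over the photon's helicity.
Emissions from the quark and from the antiquark thus lead to different final
states. Their interference, the only term with a correlator of four Wilson
lines, drops out.

The remaining amplitude is $f_2^B[G(X)(U-U_B)-G(R)(U-1)]$. Its cross term is
fixed by
\begin{equation}
2\,{\rm Re}\,\langle U-U_B,\,U-1\rangle=\|U-U_B\|^2+\|U-1\|^2-\|U_B-1\|^2 .
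\end{equation}
Define the vectors $s_1=X/\sqrt u$ and $s_2=Y/\sqrt{1-u}$, and write
$G_X=G(X)$, $G_R=G(R)$. Dominated convergence gives
\begin{align}
\frac{\cD}{\delta}\to\int_0^1du\int d^2X\,d^2Y\,\frac{X^2}{Y^2}\Big\{&
G_X\big[\theta(\rho_0-|s_2|)\,G_X-G_R\big]\,\sigma(|s_1|)
+G_XG_R\,\sigma(|s_2|)\nonumber\\
&+G_R(G_R-G_X)\,\sigma(|s_1-s_2|)\Big\}.
\label{end}
\end{align}
In the same limit, with $\xi=1-\delta(1-u)$, the resolved kernel becomes
\begin{equation}
H\to H_0(u)=\int d^2X\,X^2G_X^2\,\sigma(|s_1|),
\end{equation}
and the term $\xi(1-\xi)$ in Eq.~(\ref{full}) vanishes.

The cross section is now \emph{linear} in $\sigma(r)$, however strong the
field. No large-$N_c$ or Gaussian approximation has been made. The mass
enters these integrals only through $Q^2=\delta M^2$, a scale already known
to govern the endpoint of the hadronic process \cite{DIPOLEDY,LMT}.

\subsection{Evaluation in closed form}

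Because of this linearity, it is enough to evaluate Eq.~(\ref{end}) for
$\sigma(r)=r^{2\nu}$. The results are analytic in the strip
$0<{\rm Re}\,\nu<1$ and can be inserted in a Mellin representation of
$\sigma$. We use the beta functions
\begin{equation}
B=\frac{\Gamma^2(1+\nu)}{\Gamma(2+2\nu)},\qquad
\tilde B=\frac{\Gamma^2(1-\nu)}{\Gamma(2-2\nu)} .
\end{equation}
Represent each $G$ as $G(X)=\int_0^\infty dt_i\exp(-t_iX^2-Q^2/4t_i)$. In the
products $G_RG_X$, the parameter $t_1$ belongs to $G_R$. With $t=t_1+t_2$ and
$y=t_1/t$, all the parameter integrals have the form
\begin{equation}
\int dt_1dt_2\,e^{-Q^2/4t_1-Q^2/4t_2}\,t^{-2-\nu}g(y)
=\Gamma(\nu)\Big(\frac4{Q^2}\Big)^{\nu}\int_0^1dy\,[y(1-y)]^\nu g(y).
\label{master}
\end{equation}
In particular,
\begin{equation}
H_0(u)={\cal N}u^{-\nu},\qquad
{\cal N}=\pi\,\Gamma(\nu)\Gamma(2+\nu)\,B\,(4/Q^2)^\nu .
\end{equation}
We write the three terms of Eq.~(\ref{end}) as $\pi{\cal N}(I_1+I_2+I_3)$.

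In the first term the $Y$ integral is
$\pi[\ln(t_1(1-u)\rho_0^2)-\psi(1)]$. The mean of $\ln t_1$ with the weight
in Eq.~(\ref{master}) is $\ln(Q^2/4)-\psi(\nu)-\psi(1+\nu)+\psi(2+2\nu)$.
Hence
\begin{equation}
I_1=\int_0^1du\,u^{-\nu}\Big[\ln\frac{(1-u)Q^2}{\mu^2}+\psi(1)-\psi(\nu)
-\psi(1+\nu)+\psi(2+2\nu)\Big].
\label{I1}
\end{equation}
In the second term the $X$ and $Y$ integrals give
$\pi^2\Gamma(\nu)\,t^{-2}t_1^{-\nu}(1-u)^{-\nu}$, so that
\begin{equation}
I_2=\frac{1}{\nu(1-\nu)(1+\nu)^2B}.
\end{equation}
In the third term we use
$(e^{-tY^2}-e^{-t_1Y^2})/Y^2=-\int_{t_1}^tdb\,e^{-bY^2}$ and
\begin{equation}
\int d^2X\,d^2Y\,e^{-tX^2-bY^2}|s_1-s_2|^{2\nu}
=\frac{\pi^2\Gamma(1+\nu)}{tb}\left[\frac1{tu}+\frac1{b(1-u)}\right]^\nu .
\end{equation}
The factor $X^2$ is supplied by $-\partial/\partial t$ at fixed $b$. Setting
$b=\beta t$ afterwards, we find $I_3=-T/[(1+\nu)B]$, where
\begin{align}
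T&=\int_0^1dy\,[y(1-y)]^\nu\int_y^1\frac{d\beta}{\beta}\,J(\beta),
\label{T}\\
J(\beta)&=\int_0^1du\,\Big(Z^\nu+\frac{\nu}{u}Z^{\nu-1}\Big),\qquad
Z=\frac1u+\frac1{\beta(1-u)} .
\label{J}
\end{align}

To evaluate $T$, note that $J=(1+\nu)\phi+\beta\phi'$, where Euler's integral
gives
\begin{equation}
\phi(\beta)=\int_0^1du\,Z^\nu
=\tilde B\,\beta^{-\nu}\,{}_2F_1(-\nu,1-\nu;2-2\nu;1-\beta).
\end{equation}
A standard differentiation formula for ${}_2F_1$ shows that
\begin{equation}
\frac{\phi(\beta)}{\beta}=-\frac{(1-2\nu)\tilde B}{\nu(1-\nu)}\,
\frac{d}{d\beta}\Big[\beta^{-\nu}\,{}_2F_1(-\nu,-\nu;1-2\nu;1-\beta)\Big],
\end{equation}
the case $\nu=1/2$ following by continuity. Combining the two series, with
$a_n=(-\nu)_n^2/[n!\,(2-2\nu)_n]$ and $p=1-2\nu-\nu^2$, we get
\begin{equation}
\int_y^1\frac{d\beta}{\beta}J(\beta)=\frac{\tilde B}{\nu(1-\nu)}
\Big[y^{-\nu}\sum_{n\ge0}a_n(2n+p)(1-y)^n-p\Big].
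\end{equation}
The $y$ integral of the $n$th term gives $1/(n+1+\nu)$. Gauss's theorem gives
$\sum a_n=1/[(1-\nu)^2\tilde B]$, and the remaining sum is the function
$\Sigma$ in Eq.~(\ref{Tclosed}) below.

It remains to eliminate $q_\gamma$ and $\sigma$. At the present order the
photon structure function is \cite{BB}
\begin{equation}
\frac{F_2^\gamma(\xi,M^2)}{\xi}=\sum_qe_q^2\Big\{q_\gamma+\bar q_\gamma
+\frac{N_c\alpha e_q^2}{\pi}\Big[P(\xi)\ln\frac{(1-\xi)M^2}{\xi\mu^2}
-1+8\xi(1-\xi)\Big]\Big\}.
\end{equation}
At $\xi=1-\delta(1-u)$ the square bracket tends to $\ln[(1-u)Q^2/\mu^2]-1$.
Its logarithm is exactly that of Eq.~(\ref{I1}). The proton structure
function is \cite{NZ}, with $\bar Q^2=z(1-z)Q^2$,
\begin{equation}
F_2^p=\frac{N_cQ^2}{8\pi^4}\sum_qe_q^2\int dz\,d^2r\,\bar Q^2
\big[P(z)K_1^2(\bar Qr)+4z(1-z)K_0^2(\bar Qr)\big]\sigma(r).
\end{equation}
For $\sigma=r^{2\nu}$ the $r$ integral is
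${\cal N}[z(1-z)]^{-\nu}[P+4z(1-z)\nu/(1+\nu)]$. Therefore
\begin{equation}
F_2^p=\frac{N_cQ^2}{4\pi^4}\sum_qe_q^2\,\frac{\cal N}{(1-\nu)C(\nu)},
\end{equation}
where
\begin{equation}
C(\nu)=\left[1+\frac{(1-\nu)^2}{2+3\nu-3\nu^2}\right]
\frac{\Gamma(3-2\nu)}{\Gamma^2(2-\nu)} .
\label{Cnu}
\end{equation}
Substituting in Eq.~(\ref{full}) and setting $N_c=3$ gives Eq.~(\ref{main}),
with
\begin{equation}
d(\nu)=1+\psi(1)-\psi(\nu)-\psi(1+\nu)+\psi(2+2\nu)
+\frac{1}{(1+\nu)B}\left[\frac1{\nu(1+\nu)}-(1-\nu)T\right],
\label{dnu}
\end{equation}
\begin{align}
(1-\nu)T&=\frac1\nu\left\{\frac{2}{(1-\nu)^2}
-\tilde B\Big[(1+4\nu+\nu^2)\,\Sigma+(1-2\nu-\nu^2)B\Big]\right\},\nonumber\\
\Sigma&=\sum_{n\ge0}\frac{a_n}{n+1+\nu}
=\frac{{}_3F_2(-\nu,-\nu,1+\nu;\,2-2\nu,2+\nu;\,1)}{1+\nu}.
\label{Tclosed}
\end{align}

\subsection{Size of the corrections and sensitivity to the photon}

We first show that the corrections always increase the rate. For
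$0<\nu<1$ we have $Z^\nu\le u^{-\nu}+[\beta(1-u)]^{-\nu}$ and
$Z^{\nu-1}\le u^{1-\nu}$. Hence
\begin{equation}
J(\beta)\le J_0(\beta)=\frac{1+\nu+\beta^{-\nu}}{1-\nu}.
\end{equation}
Using $J_0$ in Eq.~(\ref{T}) gives an upper bound $T_0$ on $T$, with
\begin{equation}
(1-\nu)T_0=(1+\nu)B\,[\psi(2+2\nu)-\psi(1+\nu)]
+\frac1\nu\Big[\frac1{1+\nu}-B\Big].
\end{equation}
It follows that
\begin{equation}
d(\nu)=1+\psi(1)-\psi(\nu)+\frac1{\nu(1+\nu)}+\Delta(\nu)>\frac32,\qquad
\Delta=\frac{(1-\nu)(T_0-T)}{(1+\nu)B}\ge0 .
\label{lower}
\end{equation}
Also $C(\nu)>1$, by Eq.~(\ref{Cnu}) and the convexity of $\ln\Gamma$.

Next we expand in the anomalous dimension $\eta=1-\nu$. Subtracting the poles
at $u=0$ and $u=1$ in Eq.~(\ref{J}) gives
\begin{equation}
J-J_0=\eta\Big[2\,{\rm Li}_2\Big(1-\frac1\beta\Big)
+\frac{{\rm Li}_2(1-\beta)}{\beta}-\Big(2+\frac1\beta\Big)\frac{\pi^2}{6}\Big]
+O(\eta^2).
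\end{equation}
At $\nu=1$ the weight of $J$ in Eq.~(\ref{T}) is $\beta/2-\beta^2/3$. The
square bracket integrates against it to $-5\pi^2/54-5/72$, so
\begin{align}
d&=\frac32+\Big(\frac34+\frac{\pi^2}{6}\Big)\eta
+\Big(\frac{13}{12}+\frac{5\pi^2}{18}+\zeta(3)\Big)\eta^2+O(\eta^3),\nonumber\\
C&=1+\Big(\frac12+\frac{\pi^2}{6}\Big)\eta^2+O(\eta^3).
\label{series}
\end{align}
At leading twist and fixed coupling, the $N$th moment in $x_p$ is obtained by
setting $\eta$ equal to the BFKL anomalous dimension,
$\eta=\bar\alpha_s/N+2\zeta(3)(\bar\alpha_s/N)^4+\dots$, with
$\bar\alpha_s=N_c\alpha_s/\pi$ \cite{BFKL,CH}. The product $Cd$ thus generates
the leading small-$x_p$ term of the direct coefficient at every order in
$\alpha_s$.

The value $d(1)=3/2$ can be checked independently, using the Compton process
$\gamma q\to\gamma^*q$ of the NLO calculation. Its squared matrix element is
proportional to
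$-(\hat s/\hat u+\hat u/\hat s+2M^2\hat t/\hat s\hat u)$. Here
$\hat t=-\delta\hat s$, and the outgoing quark has $k_T^2=-\delta\hat u$. For
$\delta\to0$ and $w=M^2/\hat s$, the matrix element becomes $1/(1-w)+(1-w)$,
and $k_T^2=Q^2(1-w)/w$. For a flat sea the measure is $dw$. The
$O(\varepsilon)$ part of $P$ vanishes at the endpoint, so the $\MSbar$
subtraction amounts to the cut $k_T>\mu$, taken with $\mu\ll Q$. The integral
is then
\begin{equation}
\ln(Q^2/\mu^2)+\tfrac12 .
\end{equation}
In Eq.~(\ref{main}) the weight (\ref{avg}) is concentrated at $u=0$ as
$\nu\to1$, and the corresponding term is $\ln(Q^2/\mu^2)-1+d(1)$. The two
agree. This tests all three terms of Eq.~(\ref{end}).

The perturbative pomeron, which motivated the singular sea of
Ref.~\cite{BCS}, corresponds to the saddle point $\nu=1/2$. There
$\sum a_nk^{2n}=(2/\pi)[2{\bf E}-(1-k^2){\bf K}]$, in terms of the complete
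elliptic integrals of modulus $k$. With ${\sf G}=0.91597$ denoting Catalan's
constant, the integrals of $k^2{\bf K}$, $k^4{\bf K}$ and $k^2{\bf E}$ over
$[0,1]$ are $(1+2{\sf G})/4$, $(13+18{\sf G})/64$ and $(5+2{\sf G})/16$.
Hence $\Sigma=(37+2{\sf G})/(16\pi)$, and
\begin{equation}
d(\tfrac12)=\frac12+4\ln2-\frac\pi3+\frac{35+78\,{\sf G}}{18\pi}=4.108,\qquad
C(\tfrac12)=\frac{48}{11\pi}=1.389 .
\end{equation}
At fixed $F_2^p(x_p,Q^2)$, the direct term is $3.8$ times its value for
$\nu=1$.

As an illustration, take three flavours and the round value
$\langle F_2^\gamma\rangle=0.4\,\alpha$. The square bracket in
Eq.~(\ref{main}) rises from $(0.40+0.32)\alpha$ at $\nu=1$ to
$(0.40+0.87)\alpha$ at $\nu=1/2$, and the cross section rises by a factor
$2.5$. A 10\% error in $F_2^\gamma$ changes the prediction by 5.6\% in the
first case and by 3.1\% in the second. Moreover $F_2^\gamma\ge0$, so the term
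$d(\nu)$ alone is a lower bound on Eq.~(\ref{main}) which needs no
information about the photon.

These figures measure the size of the resummed terms, and are not a complete
prediction for HERA, for four reasons.
\begin{itemize}
\item Corrections of order $\alpha_s$ without a factor $\ln(1/x_p)$ are
omitted, including those initiated by gluons in the photon. In an application
one should keep the exact NLO result and add only the terms beyond it.
\item Equation (\ref{main}) is the leading term for small $\delta$. For
$M=4$~GeV and $\sqrt s=200$~GeV, the choice $x=0.8$ gives $Q^2=3.2$~GeV$^2$
and $x_p=5\times10^{-4}$. The corrections in $\delta$ are contained in
Eq.~(\ref{full}), which we have not evaluated numerically.
\item The value of $\delta$ cannot be arbitrarily small in practice. Sudakov
terms $\alpha_s\ln^2\delta$ are not summed. Also, the transition
$\gamma\to\gamma^*$ through a closed quark loop contributes only at $x=1$ in
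our approximation, but acquires a tail at $x<1$ when a gluon is radiated.
\item Bethe-Heitler pairs are a serious background, which must be subtracted
or removed by cuts \cite{BH}. Their interference with the Drell-Yan amplitude
is odd in the lepton charge and drops out of the inclusive rate.
\end{itemize}

\section{Conclusions}

We have extended the calculation of backward Drell-Yan photoproduction from
NLO to all orders in the leading small-$x$ logarithms and in eikonal multiple
scattering. The missing ingredient was the direct-photon term. It is given
for every $0<x<1$ by Eqs.~(\ref{full}) and (\ref{D}), which are finite and
matched to the $\MSbar$ distributions of the photon.

Near the backward endpoint the process measures the same dipole cross section
as deep inelastic scattering, at the reduced scale $(1-x)M^2$. This leads to
Eq.~(\ref{main}), a relation among three observables with coefficients known
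in closed form. For any power $0<\nu<1$ the resummation increases the direct
term, which does not depend on the hadronic structure of the photon. A
measurement would therefore test the scaling violation of the proton at small
$x$ as well as the size of its sea, with less dependence on $F_2^\gamma$ than
the NLO analysis suggests.

\end{document}
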